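\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cc}{\mathsf c}
\newcommand{\Ti}{T_{\rm ini}}
\newcommand{\uo}{\underline\omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Superdiffusion via conductances]{Thermal boundary conditions for energy superdiffusion via a network of conductances}
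\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a finite unpinned harmonic chain with random exchanges of momenta and a Langevin heat bath of strength $\tg$ at each end. Komorowski and Olla stated that its mean energy profile converges to the solution of a $3/4$-fractional heat equation with explicit nonlocal boundary terms. We give a short, self-contained proof of this limit and of the accompanying equipartition property, with one correction: in the boundary terms, $\tg$ must be replaced by $\tg/(1+\tg^2)$. We also prove that the uncorrected statement is false. The proof rests on an exact identity that expresses the evolution of the energy through the Dirichlet form of a finite network. The conductances of the network are read off from the inverse of one tridiagonal matrix, which gives the bulk and boundary terms together.
\end{abstract}

\maketitle

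\section{Introduction}

In a one-dimensional crystal without pinning, long sound waves move at a speed of order one and are only weakly damped. They carry energy over large distances, and Fourier's law is expected to fail; see \cite{LLP} for the evidence in anharmonic chains. The effect can be proved for a harmonic chain in which neighbouring atoms exchange their momenta at random times. The conductivity of this model is infinite \cite{BBO}, and on the whole lattice its energy follows a heat equation generated by a multiple of $-|\Delta|^{3/4}$ \cite{JKO}.

Since this generator is nonlocal, heat baths change the equation throughout the sample. For a single bath the change was found in \cite{KOR}, starting from a kinetic equation. Komorowski and Olla \cite{KO} treated the finite chain with two baths directly from the microscopic dynamics. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 2.8]{KO}. One parameter in that statement has to be corrected, as explained below.

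\subsection*{Model.}
The chain has $n+1$ atoms of unit mass, joined by unit springs, and its ends are free. Each pair of neighbours exchanges momenta at rate $\ga>0$. The first and last atoms are coupled, with friction $\tg>0$, to Langevin baths at temperatures $T_L,T_R>0$. Space is rescaled by $n$ and time by $n^{3/2}$.

\subsection*{Scaling limit}
The mean energy profile converges to the solution of
\begin{equation}\label{intro}
\begin{split}
\partial_tT(t,u)={}&\int_0^1K(u,u')[T(t,u')-T(t,u)]\,\dd u'\\
&+b(u,0)[T_L-T(t,u)]+b(u,1)[T_R-T(t,u)].
\end{split}
\end{equation}
It describes a $3/2$-stable motion whose jumps, on reaching an endpoint, are reflected with probability $R$ and absorbed otherwise. We find
\begin{equation}\label{kappa}
R=\frac{1-\kappa}{1+\kappa}=\Big(\frac{1-\tg}{1+\tg}\Big)^2,
\qquad\text{where}\qquad \kappa=\frac{2\tg}{1+\tg^2}.
\end{equation}

The theorem in \cite{KO} asserts the same limit with $\kappa=2\tg$. \emph{As printed, it is false for every $\tg>0$}; see Proposition \ref{prop-false}. We prove it with the value \eqref{kappa}, which amounts to replacing $\tg$ by $\tg/(1+\tg^2)$ in the limiting equation. The notion of solution, the bulk coefficient, the mode of convergence and the equipartition statement are unchanged, and our hypotheses are slightly weaker.

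The value \eqref{kappa} has a simple meaning: $(1-\tg)/(1+\tg)$ is the amplitude with which a dashpot reflects a long wave. It was predicted, and tested numerically, by Cividini, Kundu, Miron and Mukamel \cite{CKMM}. They used fluctuating hydrodynamics to derive, non-rigorously, the corresponding sum over images for the stationary problem. L\'evy walks with partial reflection had been proposed for this chain in \cite{LP}.

\subsection*{Context}
The argument of \cite{KO} resolves the covariance matrix in Fourier variables and splits the current into bulk, boundary and time-coboundary terms. It then derives a closed limiting system for the boundary covariances, and it needs separate estimates of the current. The survey \cite{KO2} outlines this argument for an earlier form of the limiting equation.

Our proof has none of these steps. At the level of second moments, each exchange acts as a heat bath attached to a bond. The bonds and the two true baths are the nodes of a network, and the second moments satisfy an exact weak equation involving its Dirichlet form (Proposition \ref{prop-net}). That equation supplies the a priori estimate, the compactness and the limit.

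Several of the ideas are borrowed. Self-consistent reservoirs were introduced in \cite{BRV}. Bonetto, Lebowitz and Lukkarinen \cite{BLL} analysed them through a symmetric stochastic matrix, and deduced local equilibrium from a gradient bound given by its Dirichlet form. Dhar and Roy \cite{DR} expressed such matrices through Green's functions. The relation between these reservoirs and velocity flips appears in \cite{DVL}, and Lukkarinen \cite{Luk} derived a renewal equation for the temperature of the flip model. These works concern noise that does not conserve momentum. From \cite{KO} we take the dissipation of the Hilbert--Schmidt norm, the comparison of bath temperatures, the representation of $K$ by a Robin Green's function, and the plan of the uniqueness proof. All of these are proved again here. The limit of the Dirichlet forms is a standard argument in the spirit of \cite{Mos}.

\subsection*{Outline of the paper.}
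Section \ref{sec2} states the results, and Section \ref{sec3} puts the limiting equation in the form \eqref{intro}. Section \ref{sec4} derives the network identity. Section \ref{sec5} formulates the two facts needed to pass to the limit, and Section \ref{sec6} deduces the theorem from them. They are proved in Sections \ref{sec7} and \ref{sec8}. The appendices concern only the limiting equation.

\section{Preliminaries}\label{sec2}

\subsection{The dynamics of stretches and momenta}
Put $N=n+1$. A configuration is $X=(r_1,\dots,r_n,p_0,\dots,p_n)\in\bbR^{2n+1}$, and $r_0=r_N=0$ by convention. Let $\nabla^\star p_x=p_x-p_{x-1}$ for $1\le x\le n$, and $\nabla r_x=r_{x+1}-r_x$ for $0\le x\le n$. Let $O_x$ be the orthogonal map that exchanges $p_{x-1}$ and $p_x$. We write $X(t)$ for the process generated by $n^{3/2}\mathcal G$, where
\begin{align*}
\mathcal Gf={}&\sum_{x=1}^n\nabla^\star p_x\,\partial_{r_x}f+\sum_{x=0}^n\nabla r_x\,\partial_{p_x}f+\ga\sum_{x=1}^n\big[f(O_xX)-f(X)\big]\\
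&+\tg\big(T_L\partial_{p_0}^2-p_0\partial_{p_0}+T_R\partial_{p_n}^2-p_n\partial_{p_n}\big)f.
\end{align*}
The energy of atom $x$ is $\cE_x=(p_x^2+r_x^2)/2$, and
\[
S(t)=\bbE\big[X(t)X(t)^T\big].
\]
The trace, Hilbert--Schmidt and operator norms of a matrix are denoted by $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The Euclidean norm is $|\cdot|$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2=L^2[0,1]$. The letters $C,c$ denote positive constants independent of $n$, and $n$ is always assumed large.

\subsection{The fractional equation and its boundary conditions}
A \emph{profile} is a function $f\in L^2$ together with two numbers $f^0,f^1$, its boundary data. Test functions $\varphi\in C_c^\infty(0,1)$ carry the data $0,0$. The temperature $T(t)$ carries the data $T_L,T_R$.

Let $\Delta$ be the Neumann Laplacian on $[0,1]$, and let $\Gamma_\varrho(u,u')$ be the kernel of $(\varrho-\Delta)^{-1}$. Throughout, $k=\sqrt\varrho$. For $v\in\{0,1\}$ the function
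\[
V_\varrho(u,v)=\varrho\,\Gamma_\varrho(u,v)=\frac{k\cosh(k(1-|u-v|))}{\sinh k}
\]
is a probability density in $u$. Define $\beta_\varrho(f)\in\bbR^2$ by
\[
\beta_\varrho(f)_v=\int_0^1V_\varrho(u,v)\,[f(u)-f^v]\,\dd u,\qquad v=0,1.
\]
Given $\kappa>0$, let
\begin{equation}\label{FG}
\begin{gathered}
M_\varrho=\begin{pmatrix}F&-G\\-G&F\end{pmatrix},\qquad
(F,G)=\frac{(\sinh k+\kappa\cosh k,\ \kappa)}{(1+\kappa^2)\sinh k+2\kappa\cosh k},\\
c_{\rm bulk}=\frac1{\sqrt{8\ga}},\qquad c_{\rm bd}=\frac{\kappa}{4\pi\sqrt\ga},
\end{gathered}
\end{equation}
and
\[
\cB_\kappa(\varphi,f)=c_{\rm bulk}\langle|\Delta|^{3/4}\varphi,f\rangle
+c_{\rm bd}\int_0^\infty\beta_\varrho(\varphi)\cdot M_\varrho\beta_\varrho(f)\,\frac{\dd\varrho}{\varrho^{3/4}}.
\]

\begin{definition}\label{def}
A \emph{weak solution} with parameter $\kappa$ and initial value $\Ti\in L^2$ is a map $T:[0,\infty)\to L^2$ such that
\begin{itemize}
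\item[i)] $T$ is weakly continuous;
\item[ii)] $\int_0^t\dd s\int_0^\infty|\beta_\varrho(T(s))|^2\varrho^{-3/4}\dd\varrho<\infty$ for all $t$;
\item[iii)] $\langle\varphi,T(t)-\Ti\rangle=-\int_0^t\cB_\kappa(\varphi,T(s))\,\dd s$ for all $t$ and $\varphi\in C_c^\infty(0,1)$.
\end{itemize}
\end{definition}

For $\kappa=2\tg$ this is exactly \cite[Definition 2.2]{KO}, with the coefficients of \cite[Theorem 2.8]{KO}.

\begin{theorem}\label{thm-pde}
For every $\kappa>0$ and $\Ti\in L^2$ there is exactly one weak solution. For $t>0$ the function $T(t,\cdot)$ is continuous, with $T(t,0)=T_L$ and $T(t,1)=T_R$.
\end{theorem}

The proof is in Appendix \ref{appB}.

\subsection{The limit of the energy functional}

\begin{assumption}\label{ass}
We have $\|S(0)\|_2^2\le Cn$, and there is $\Ti\in L^2$ such that
\[
\frac1n\sum_{x=0}^n\varphi(x/n)\,\bbE\,\cE_x(0)\longrightarrow\langle\varphi,\Ti\rangle,\qquad\varphi\in C[0,1].
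\]
\end{assumption}

In \cite{KO} it is also assumed that the initial law is centred and that $\Ti\in H^{3/4}$. We need neither condition.

\begin{theorem}[Hydrodynamic limit and equipartition]\label{main}
Suppose that Assumption \ref{ass} holds, and let $T$ be the weak solution with $\kappa=2\tg/(1+\tg^2)$. Then for all $t\ge0$ and $\varphi\in C[0,1]$,
\begin{equation}\label{conv}
\lim_{n\to\infty}\frac1n\sum_{x=0}^n\varphi(x/n)\,\bbE\,\cE_x(t)=\int_0^1T(t,u)\varphi(u)\,\dd u.
\end{equation}
Moreover, for every continuous, compactly supported $\Phi$ on $[0,\infty)\times[0,1]$,
\begin{equation}\label{equi}
\begin{split}
\lim_{n\to\infty}\frac1n\sum_{x=0}^n\int_0^\infty\Phi(t,x/n)\,\bbE\,p_x^2(t)\,\dd t
&=\lim_{n\to\infty}\frac1n\sum_{x=0}^n\int_0^\infty\Phi(t,x/n)\,\bbE\,\cE_x(t)\,\dd t\\
&=\int_0^\infty\!\!\int_0^1T(t,u)\Phi(t,u)\,\dd u\,\dd t.
\end{split}
\end{equation}
\end{theorem}

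\begin{proposition}\label{prop-false}
Let $T_L=T_R$ and $\Ti=T_L+\varphi$, where $\varphi\in C_c^\infty(0,1)$ is nonnegative and not identically zero. Then different values of $\kappa$ give different weak solutions.
\end{proposition}

This initial profile is realised by independent centred Gaussian variables $r_x,p_x$ of variance $\Ti(x/n)$, which satisfy all the hypotheses of \cite{KO}. Hence \eqref{conv} cannot hold with $\kappa=2\tg$.

\begin{remark}
The discrepancy appears to arise in \cite[Section 10.1.4]{KO}, where the boundary covariances between momenta and stretches are discarded. When the kernel $\theta^{(p,pr)}_{j,j'}$ is rewritten there in the variables $\varrho_j$, a factor $(n+1)^{1/2}$ is lost. Nothing below depends on this remark.
\end{remark}

\section{Some remarks on the limiting equation}\label{sec3}

\subsection{Dependence on $\kappa$}
Inverting a $2\times2$ matrix gives
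\begin{equation}\label{M}
M_\varrho=(I+\kappa B_k)^{-1},\qquad B_k=\frac1{\sinh k}\begin{pmatrix}\cosh k&1\\1&\cosh k\end{pmatrix}>0.
\end{equation}
In particular $0<M_\varrho\le I$. We also have
\begin{equation}\label{V}
V_\varrho(u,v)\le(1+2k)e^{-k|u-v|}.
\end{equation}
Thus $\beta_\varrho(\varphi)$ decays exponentially in $k$ for a test function $\varphi$, and $\cB_\kappa(\varphi,f)$ is a bounded linear functional of $(f,f^0,f^1)\in L^2\times\bbR^2$.

\begin{proof}[Proof of Proposition \ref{prop-false}]
The functional $\cB_\kappa(\varphi,\cdot)$ vanishes on constant profiles. By i) and iii), the derivative of $\langle\varphi,T(t)\rangle$ at $t=0$ is therefore $-\cB_\kappa(\varphi,\varphi)$. This is strictly decreasing in $\kappa$, since $\beta_\varrho(\varphi)\ne0$ and $\kappa M_\varrho=(\kappa^{-1}I+B_k)^{-1}$ is strictly increasing.
\end{proof}

\subsection{The jump kernel and the Dirichlet form}
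Let $R=(1-\kappa)/(1+\kappa)$. For $0\le u\le u'\le1$ put
\[
H_k(u,u')=H_k(u',u)=\frac{e^{-k(u'-u)}\,(1+Re^{-2ku})\,(1+Re^{-2k(1-u')})}{1-R^2e^{-2k}},
\]
and define
\[
K(u,u')=\frac1{4\pi\sqrt\ga}\int_0^\infty k^{3/2}H_k(u,u')\,\dd k,\qquad
b(u,v)=\frac\kappa{4\pi\sqrt\ga}\int_0^\infty k^{1/2}H_k(u,v)\,\dd k.
\]
Since $|R|<1$, we have $H_k(u,u')\asymp e^{-k|u-u'|}$, and so
\begin{equation}\label{Kb}
K(u,u')\asymp|u-u'|^{-5/2},\qquad b(u,v)\asymp|u-v|^{-3/2}.
\end{equation}
The Dirichlet form of \eqref{intro} is
\begin{equation}\label{Q}
\begin{split}
\cQ(f,g)={}&\iint_{u<u'}K(u,u')\,[f(u)-f(u')]\,[g(u)-g(u')]\,\dd u\,\dd u'\\
&+\sum_{v=0,1}\int_0^1b(u,v)\,[f(u)-f^v]\,[g(u)-g^v]\,\dd u.
\end{split}
\end{equation}
We write $\cQ(f)=\cQ(f,f)$.

\begin{lemma}\label{lem-BQ}
If $\varphi\in C_c^\infty(0,1)$ and $\cQ(f)<\infty$, then $\cQ(\varphi,f)=\cB_\kappa(\varphi,f)$.
\end{lemma}

Let $\bar T(t)=\int_0^tT(s)\,\dd s$, with boundary data $tT_L,tT_R$.

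\begin{proposition}\label{prop-var}
Suppose that $T:[0,\infty)\to L^2$ is weakly continuous and that, for all $t\ge0$ and $\varphi\in C_c^\infty(0,1)$,
\begin{equation}\label{var}
\cQ(\bar T(t))<\infty,\qquad\langle\varphi,T(t)-\Ti\rangle=-\cQ(\varphi,\bar T(t)).
\end{equation}
Then $T$ is the weak solution.
\end{proposition}

These two statements are proved in Appendices \ref{appA} and \ref{appB}. In Sections \ref{sec4}--\ref{sec8}, $\kappa$ has the value \eqref{kappa}.

\section{The covariance matrix}\label{sec4}

\subsection{The evolution equation}
Let $\Pi$ be the projection onto the coordinates $p_0,p_n$. In block form with respect to $(r,p)$, set
\[
A=\begin{pmatrix}0&-\nabla^\star\\-\nabla&-\ga\nabla\nabla^\star+\tg\Pi\end{pmatrix},\qquad
J=\begin{pmatrix}-I&0\\0&I\end{pmatrix}.
\]
The \emph{nodes} are $j=0,\dots,N$. Nodes $0$ and $N$ represent the baths, and node $x\in\{1,\dots,n\}$ represents the bond between atoms $x-1$ and $x$. Define vectors $a_j\in\bbR^{2n+1}$ by
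\[
a_0\cdot X=\sqrt{2\tg}\,p_0,\qquad a_x\cdot X=\sqrt{2\ga}\,(p_x-p_{x-1}),\qquad a_N\cdot X=\sqrt{2\tg}\,p_n.
\]
For $w=(w_0,\dots,w_N)$ put $\Sigma[w]=\sum_jw_ja_ja_j^T$. Since $(\nabla^\star)^T=-\nabla$,
\begin{equation}\label{struct}
A+A^T=\Sigma[1],\qquad A^T=JAJ,\qquad Ja_j=a_j.
\end{equation}
The temperatures of the nodes are
\begin{equation}\label{theta}
\theta_0=T_L,\qquad\theta_N=T_R,\qquad\theta_x(t)=\frac{a_x\cdot S(t)a_x}{|a_x|^2}\quad(1\le x\le n).
\end{equation}
As $|a_x|^2=4\ga$ and $O_x=I-a_xa_x^T/(2\ga)$, we have
\[
\ga(O_xSO_x-S)=-\tfrac12\big(a_xa_x^TS+Sa_xa_x^T\big)+\theta_xa_xa_x^T.
\]
Applying the generator to $XX^T$ therefore gives
\begin{equation}\label{cov}
n^{-3/2}\dot S=-AS-SA^T+\Sigma[\theta].
\end{equation}

\begin{lemma}\label{lem-HS}
We have $\sup_{t\ge0}\|S(t)\|_2\le C\sqrt n$. In particular, $\sup_{t\ge0}|\theta(t)|\le C\sqrt n$.
\end{lemma}

\begin{proof}
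Let $P_t$ be the linear solution operator of \eqref{cov} for $T_L=T_R=0$. It propagates second moments, so it preserves positive semidefinite matrices. It also contracts $\|\cdot\|_2$. Indeed, the Hamiltonian part is skew, and the terms $\ga(O_xSO_x-S)$ and $-\tg(\Pi S+S\Pi)$ have nonpositive Hilbert--Schmidt product with $S$.

By Duhamel's formula, $S(t)=P_tS(0)+U(t)$ with
\[
U(t)=n^{3/2}\int_0^tP_s\big(T_La_0a_0^T+T_Ra_Na_N^T\big)\,\dd s\ge0.
\]
Raising both bath temperatures to $T_*=\max(T_L,T_R)$ increases $U(t)$. It turns $U(t)$ into $T_*(I-P_tI)$, because $T_*I$ is then a stationary solution. Hence $0\le U(t)\le T_*I$, and $\|U(t)\|_2\le T_*\sqrt{2n+1}$.
\end{proof}

\subsection{The network identity}
By \eqref{struct}, $e^{-sA}$ is a contraction. Every eigenvalue of $A$ has positive real part. Otherwise an eigenvector would be orthogonal to all $a_j$; this forces $p=0$, then $\nabla r=0$, and then $r=0$. We may thus define
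\[
W_j=\int_0^\infty e^{-sA^T}a_ja_j^Te^{-sA}\,\dd s\ge0,\qquad W[w]=\sum_{j=0}^Nw_jW_j.
\]
Differentiating the integrand in $s$ and using \eqref{struct}, we obtain
\begin{equation}\label{lyap}
A^TW[w]+W[w]A=\Sigma[w],\qquad\sum_jW_j=I.
\end{equation}
Consequently
\begin{equation}\label{Wnorm}
\|W[w]\|_\infty\le\max_j|w_j|,\qquad\|W[w]\|_2^2\le\sum_jw_j^2\tr W_j.
\end{equation}
For the second bound, use $\tr(W_jW_l)\ge0$ and $2w_jw_l\le w_j^2+w_l^2$.

The \emph{conductance} between nodes $j$ and $l$ is
\[
\cc_{jl}=a_l\cdot W_ja_l=\int_0^\infty\big(a_j\cdot e^{-sA}a_l\big)^2\,\dd s.
\]
We have $\cc_{jl}=\cc_{lj}$ by \eqref{struct}, and $\sum_j\cc_{jl}=|a_l|^2$ by \eqref{lyap}. Set
\[
\cQ_n(f,g)=\frac{\sqrt n}2\sum_{\substack{j<l\\(j,l)\ne(0,N)}}\cc_{jl}(f_j-f_l)(g_j-g_l),\qquad
\Theta^{s,t}=\int_s^t\theta(\tau)\,\dd\tau.
\]

\begin{proposition}\label{prop-net}
If $w_0=w_N=0$, then for $0\le s\le t$,
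\begin{equation}\label{net}
\frac1{2n}\tr\big(W[w]\,(S(t)-S(s))\big)=-\cQ_n(w,\Theta^{s,t}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{cov}, \eqref{lyap} and \eqref{theta},
\begin{align*}
n^{-3/2}\frac{\dd}{\dd t}\tr(W[w]S)&=-\tr(\Sigma[w]S)+\tr(W[w]\Sigma[\theta])\\
&=-\sum_lw_l|a_l|^2\theta_l+\sum_{j,l}\cc_{jl}w_j\theta_l
=\sum_{j,l}\cc_{jl}(w_j-w_l)\theta_l.
\end{align*}
Symmetrise in $j,l$ and integrate in time. The pair $(0,N)$ contributes nothing.
\end{proof}

\section{Limit identification. Statement of the results}\label{sec5}

\subsection{Conductances and local equilibrium}
Two facts about the deterministic matrix $A$ suffice to pass to the limit in \eqref{net}.

\begin{proposition}[Asymptotics of the conductances]\label{prop-c}
\leavevmode
\begin{itemize}
\item[a)] For distinct $x,y\in\{1,\dots,n\}$ we have $\cc_{xy}\le C|x-y|^{-5/2}$ and $\cc_{0x}=\cc_{N-x,N}\le Cx^{-3/2}$. For $0\le j\le n$ we have $\cc_{j,j+1}\ge c$.
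\item[b)] For $1\le x\le n$ we have $\tr W_x\le C$.
\item[c)] Let $0<u<u'<1$, $u+u'\ne1$, $x=\lceil nu\rceil$ and $y=\lceil nu'\rceil$. Then
\[
n^{5/2}\cc_{xy}\to2K(u,u'),\qquad n^{3/2}\cc_{0x}\to2b(u,0),\qquad n^{3/2}\cc_{xN}\to2b(u,1).
\]
\end{itemize}
\end{proposition}

Let $D[w]$ be the diagonal matrix with entry $w_x$ at each of the coordinates $r_x$ and $p_x$.

\begin{proposition}[Local equilibrium]\label{prop-loc}
Suppose that vectors $w$ and matrices $U$, depending on $n$, satisfy
\begin{gather*}
|w|^2+\|U\|_2^2=O(n),\qquad\sum_{j=0}^n(w_{j+1}-w_j)^2=o(n),\\
\|AU+UA^T-\Sigma[w]\|_2^2=o(n).
\end{gather*}
Then $\|U-D[w]\|_1=o(n)$.
\end{proposition}

The proofs occupy Sections \ref{sec7} and \ref{sec8}.

\subsection{Evolution of the energy profile}
Let $T_n(t,u)=\bbE\,\cE_{\lceil nu\rceil}(t)$. By Lemma \ref{lem-HS}, $T_n(t)$ is bounded in $L^2$, uniformly in $n$ and $t$. The same lemma shows that the expression under the limit in \eqref{conv} equals $\langle\varphi,T_n(t)\rangle+o(1)$, uniformly in $t$.

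For a function $\varphi$ on $[0,1]$ write $\varphi^{(n)}_j=\varphi(j/N)$. Let $\varphi\in C_c^\infty(0,1)$ and $w=\varphi^{(n)}$. By \eqref{struct}, \eqref{lyap} and \eqref{Wnorm}, Proposition \ref{prop-loc} applies to $U=JW[w]J$. Since $JD[w]J=D[w]$, it gives
\[
\|W[w]-D[w]\|_2^2\le2\max|\varphi|\ \|W[w]-D[w]\|_1=o(n).
\]
By Lemma \ref{lem-HS} we can therefore replace $W[w]$ by $D[w]$ in \eqref{net}. Uniformly in $s\le t$, this yields
\begin{equation}\label{weak-n}
\langle\varphi,T_n(t)-T_n(s)\rangle=-\cQ_n(\varphi^{(n)},\Theta^{s,t})+o(1).
\end{equation}

\section{Compactness and the proof of Theorem \ref{main}}\label{sec6}

\subsection{Convergence of the Dirichlet forms}
Identify a vector $(f_0,\dots,f_N)$ with the profile $u\mapsto f_{\lceil nu\rceil}$ having boundary data $f_0,f_N$. With $x=\lceil nu\rceil$ and $y=\lceil nu'\rceil$, the form $\cQ_n$ is then given by \eqref{Q} with the kernels
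\[
K_n(u,u')=\tfrac12n^{5/2}\cc_{xy}1_{x\ne y},\qquad b_n(u,v)=\tfrac12n^{3/2}\cc_{x,vN}.
\]
By Proposition \ref{prop-c}, these converge almost everywhere to $K$ and $b$. They are bounded by $C|u-u'|^{-5/2}$ and $C|u-v|^{-3/2}$, because $|u-u'|\le2|x-y|/n$ when $x\ne y$. In the same way, for Lipschitz $\varphi$,
\begin{equation}\label{dom}
K_n\,(\varphi^{(n)}_x-\varphi^{(n)}_y)^2\le C_\varphi|u-u'|^{-1/2},\qquad
b_n\,(\varphi^{(n)}_x-\varphi(v))^2\le C_\varphi.
\end{equation}
In particular $\cQ_n(\varphi^{(n)})$ is bounded.

\begin{lemma}\label{lem-form}
Let $f_n$ be discrete profiles with the same boundary data as $f$. Suppose that $f_n\to f$ weakly in $L^2$ and $\sup_n\cQ_n(f_n)<\infty$. Then $\cQ(f)<\infty$, and $\cQ_n(\varphi^{(n)},f_n)\to\cQ(\varphi,f)$ for all $\varphi\in C_c^\infty(0,1)$.
\end{lemma}

\begin{proof}
The form $\cQ(f,g)$ is the scalar product of $df$ and $dg$ in $L^2(\{u<u'\})\oplus L^2\oplus L^2$, where
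\[
df=\Big(\sqrt K\,[f(u)-f(u')],\ \sqrt{b(\cdot,0)}\,[f-f^0],\ \sqrt{b(\cdot,1)}\,[f-f^1]\Big).
\]
Define $d_n$ likewise from $K_n,b_n$. By \eqref{dom} and dominated convergence, $d_n\varphi^{(n)}\to d\varphi$ strongly. The sequence $d_nf_n$ is bounded. Away from the diagonal and the endpoints the kernels converge boundedly, so testing against bounded functions supported there shows that every weak limit point of $d_nf_n$ equals $df$. Both claims follow.
\end{proof}

\subsection{The a priori bound and compactness}
Let $h(u)=T_L+(T_R-T_L)u$ and $\Theta=\Theta^{s,t}$. The vector $w=\Theta-(t-s)h^{(n)}$ vanishes at both baths, and $|w|\le C(t-s)\sqrt n$. By \eqref{Wnorm} and Proposition \ref{prop-c}b), also $\|W[w]\|_2\le C(t-s)\sqrt n$. Hence \eqref{net} and Lemma \ref{lem-HS} give
\[
\cQ_n(\Theta)=\cQ_n(w,\Theta)+(t-s)\cQ_n(h^{(n)},\Theta)\le C(t-s)\big(1+\cQ_n(\Theta)^{1/2}\big).
\]
It follows that
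\begin{equation}\label{apriori}
\cQ_n(\Theta^{s,t})\le C\big[(t-s)+(t-s)^2\big].
\end{equation}
Together with \eqref{weak-n}, this shows that for $\varphi\in C_c^\infty(0,1)$ and $|t-s|\le1$,
\[
|\langle\varphi,T_n(t)-T_n(s)\rangle|\le C_\varphi|t-s|^{1/2}+o(1).
\]
By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which $T_n(t)\to T(t)$ weakly in $L^2$ for all $t\ge0$. The limit is weakly continuous, and $T(0)=\Ti$.

\subsection{The end of the proof}
Fix $t$, and put $\Theta=\Theta^{0,t}$ and $U=\int_0^tS(s)\,\dd s$. Integrating \eqref{cov} gives
\[
AU+UA^T-\Sigma[\Theta]=n^{-3/2}\big(S(0)-S(t)\big).
\]
By \eqref{apriori} and $\cc_{j,j+1}\ge c$, we have $\sum_j(\Theta_{j+1}-\Theta_j)^2=O(n^{-1/2})$. So Proposition \ref{prop-loc} applies. The trace norm dominates the $\ell^1$ norm of the diagonal, and therefore
\begin{equation}\label{loc}
\sum_{x=0}^n\Big|\int_0^t\bbE\,p_x^2(s)\,\dd s-\Theta_x\Big|
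+\sum_{x=1}^n\Big|\int_0^t\bbE\,r_x^2(s)\,\dd s-\Theta_x\Big|=o(n).
\end{equation}
In particular, $\Theta-\int_0^tT_n(s)\,\dd s\to0$ in $L^1[0,1]$. Since $\Theta$ is bounded in $L^2$, it converges weakly to $\bar T(t)$ along the chosen subsequence. Its boundary data are $tT_L,tT_R$. Lemma \ref{lem-form}, \eqref{apriori} and \eqref{weak-n} now give \eqref{var}. By Proposition \ref{prop-var}, $T$ is the weak solution. Hence the whole sequence converges, which proves \eqref{conv}.

By \eqref{conv} and \eqref{loc}, the equalities \eqref{equi} hold for $\Phi(s,u)=1_{[0,t]}(s)\varphi(u)$ with $\varphi\in C[0,1]$. A general $\Phi$ is a uniform limit of linear combinations of such functions, supported in a fixed time interval. As $\tr S(t)\le Cn$, \eqref{equi} follows. \qed

\section{Asymptotics of the conductances. Proof of Proposition \ref{prop-c}}\label{sec7}

\subsection{The resolvent}
Let $z=\ii\omega$ with $\omega>0$. By Plancherel's identity and \eqref{struct},
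\begin{equation}\label{planch}
\cc_{jl}=\frac1\pi\int_0^\infty\big|a_j\cdot(z+A)^{-1}a_l\big|^2\dd\omega,\qquad
\tr W_j=\frac1\pi\int_0^\infty\big|(z+A)^{-1}a_j\big|^2\dd\omega.
\end{equation}
The equation $(z+A)(r,p)=(0,f)$ is equivalent to
\begin{equation}\label{tri}
r=z^{-1}\nabla^\star p,\qquad\big(z-(\ga+z^{-1})\nabla\nabla^\star+\tg\Pi\big)p=f.
\end{equation}
The exponential solutions of the interior rows are $\zeta^{\pm x}$, where
\[
\zeta+\zeta^{-1}-2=\frac{z^2}{1+\ga z}.
\]
The right side has positive imaginary part. So there is a unique root with $|\zeta|<1$, and it has $\operatorname{Im}\zeta<0$. Put
\[
\alpha=\frac{1-\zeta}{z(1+\zeta)},\qquad\eta=\tg\,\frac{1-\zeta}{z\zeta},\qquad\sigma=\frac{1-\eta}{1+\eta\zeta}.
\]
Here $\operatorname{Re}(\eta\zeta)=-\tg\operatorname{Im}\zeta/\omega>0$, so these functions are continuous in $\omega>0$. As $\omega\to0$,
\begin{equation}\label{small}
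\zeta=\exp\Big(-\ii\omega-\frac{\ga\omega^2}2+O(\omega^3)\Big),\qquad\alpha\to\frac12,\qquad\sigma\to\sigma_0=\frac{1-\tg}{1+\tg}.
\end{equation}
Note that $\sigma_0^2=R$. As $\omega\to\infty$, we have $z\zeta\to\ga$ and $\eta\to\tg/\ga$. With $\uo=\min(\omega,1)$, it follows that for all $\omega>0$,
\begin{equation}\label{bounds}
\begin{gathered}
|\zeta|\le e^{-c\uo^2},\qquad|1-\zeta|\le C\uo,\qquad|\alpha|\le\frac C{1+\omega},\\
|\sigma|\le C,\qquad|1-\sigma^2\zeta^{2N}|\ge c.
\end{gathered}
\end{equation}
The last bound holds for small $\omega$ because $|\sigma_0|<1$, and for the remaining $\omega$ because $n$ is large.

The sequence $\chi_x=\zeta^{-x}+\sigma\zeta^{x+1}$ solves rows $0,\dots,n-1$ of the homogeneous system \eqref{tri}. Indeed, row $0$ reduces to $(\ga+z^{-1})(\chi_0-\chi_{-1})=\tg\chi_0$. Since $\ga+z^{-1}=z\zeta/(1-\zeta)^2$, this reads $1-\sigma=\eta(1+\sigma\zeta)$, which is the definition of $\sigma$. By reflection, $\chi_{n-x}$ solves rows $1,\dots,n$. The Wronskian of the two solutions is
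\[
(\ga+z^{-1})\big(\chi_{x+1}\chi_{n-x}-\chi_x\chi_{n-x-1}\big)=\alpha^{-1}\zeta^{-n}(1-\sigma^2\zeta^{2N}).
\]
Hence the inverse of the tridiagonal matrix in \eqref{tri} is
\begin{equation}\label{green}
g(x,y)=g(y,x)=\frac{\alpha\,\zeta^n\chi_x\chi_{n-y}}{1-\sigma^2\zeta^{2N}},\qquad0\le x\le y\le n.
\end{equation}
For $0\le j\le n$ we have $a_j\cdot(0,\chi)=\zeta^{-j}\ell_j$, where
\[
\ell_0=\sqrt{2\tg}\,(1+\sigma\zeta),\qquad\ell_x=\sqrt{2\ga}\,(1-\zeta)(1-\sigma\zeta^{2x})\quad(1\le x\le n).
\]
If $j<l$, no site in the support of $a_j$ lies to the right of a site in the support of $a_l$. So \eqref{green} gives
\begin{equation}\label{amp}
a_j\cdot(z+A)^{-1}a_l=\pm\frac{\alpha\,\ell_j\,\ell_{N-l}\,\zeta^{l-j-1}}{1-\sigma^2\zeta^{2N}},\qquad0\le j<l\le N.
\end{equation}

\subsection{Proof of a) and b)}
By \eqref{bounds} and \eqref{amp}, the integrands in \eqref{planch} for $\cc_{xy}$ and $\cc_{0x}$ are at most
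\begin{equation}\label{maj}
\frac{C\uo^4}{1+\omega^2}\,e^{-c\uo^2|x-y|}\qquad\text{and}\qquad\frac{C\uo^2}{1+\omega^2}\,e^{-c\uo^2x},
\end{equation}
respectively. Integration gives the upper bounds in a). The equality $\cc_{0x}=\cc_{N-x,N}$ is also clear from \eqref{amp}. For the lower bound, note that $|a_j\cdot a_{j+1}|\ge c$ and $\|A\|_\infty\le C$. Thus the integrand defining $\cc_{j,j+1}$ is bounded below on a fixed time interval.

For b), let $(r,p)=(z+A)^{-1}a_x$. By \eqref{green},
\[
|p_y|\le C|\alpha|\,\uo\,|\zeta|^{\min(|y-x|,\,|y-x+1|)}.
\]
Since $r=z^{-1}\nabla^\star p$, this gives $|r_x|\le C|\alpha|$. For $y\ne x$, \eqref{amp} gives $|r_y|\le C|\alpha|\,\uo\,|\zeta|^{|x-y|-1}$. As $1-|\zeta|^2\ge c\uo^2$, summing over $y$ yields $|r|^2+|p|^2\le C|\alpha|^2$. This is integrable in $\omega$.

\subsection{Proof of c)}
Substitute $\omega=\sqrt{k/(\ga n)}$ in \eqref{planch}, and for $d\ge0$ write
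\[
\xi^d=\exp\big(-\ii d\sqrt{nk/\ga}-dk/2\big).
\]
For fixed $k$, \eqref{small} gives $\zeta^m=\xi^d+o(1)$ whenever $m=nd+O(1)$. Hence, by \eqref{amp},
\[
n^2\big|a_x\cdot(z+A)^{-1}a_y\big|^2=k^2|Z|^2+o(1),\qquad
Z=\frac{\xi^{u'-u}(1-\sigma_0\xi^{2u})(1-\sigma_0\xi^{2-2u'})}{1-\sigma_0^2\xi^2}.
\]
By \eqref{maj}, the range $\omega>1$ contributes an exponentially small amount, and dominated convergence applies on the rest. Thus
\[
n^{5/2}\cc_{xy}=\frac1{2\pi\sqrt\ga}\int_0^\infty k^{3/2}|Z|^2\,\dd k+o(1).
\]
Expand $Z$ in powers of $\xi$. The coefficients are absolutely summable, since $|\sigma_0|<1$. The exponents are
\[
u'-u+2(m+q),\qquad m=0,1,\dots,\qquad q\in\{0,\ u,\ 1-u',\ 1+u-u'\},
\]
and they are pairwise distinct because $u+u'\ne1$. Each cross term in $|Z|^2$ therefore carries a factor $\exp(\ii\delta\sqrt{nk/\ga})$ with $\delta\ne0$. Its integral tends to zero by the Riemann--Lebesgue lemma, applied in the variable $\sqrt k$. The diagonal terms add up to $H_k(u,u')$. This proves $n^{5/2}\cc_{xy}\to2K(u,u')$.

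For the left bath, use $\tg(1+\sigma_0)^2=1-R$ in \eqref{amp} to get
\[
n\big|a_0\cdot(z+A)^{-1}a_x\big|^2=(1-R)\,k\,\Big|\frac{\xi^u(1-\sigma_0\xi^{2-2u})}{1-\sigma_0^2\xi^2}\Big|^2+o(1).
\]
The exponents are again distinct, and the diagonal terms of the last square add up to $H_k(u,0)/(1+R)$. Since $(1-R)/(1+R)=\kappa$, the same argument gives $n^{3/2}\cc_{0x}\to2b(u,0)$. The right bath follows by reflection. \qed

\section{Local equilibrium. Proof of Proposition \ref{prop-loc}}\label{sec8}

Write $D=D[w]$ and $A=A'+\frac12\Sigma[1]$, with $A'$ skew. Then
\[
AD+DA^T-\Sigma[w]=[A',D]+\frac12\sum_j\big\{(D-w_j)a_ja_j^T+a_ja_j^T(D-w_j)\big\}.
\]
The nonzero entries of the commutator are $\pm(w_x-w_{x-1})$, each occurring twice. The vector $(D-w_j)a_j$ vanishes for $j=0$. For $j\ge1$ its only possible nonzero entry is a bounded multiple of $w_j-w_{j-1}$. The squared Hilbert--Schmidt norm of the display is thus at most $C\sum_j(w_{j+1}-w_j)^2$.

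Consequently $Y=U-D$ and $B=AY+YA^T$ satisfy $\|Y\|_2^2=O(n)$ and $\|B\|_2^2=o(n)$. For every $\tau>0$,
\[
Y=e^{-\tau A}Ye^{-\tau A^T}+\int_0^\tau e^{-sA}Be^{-sA^T}\dd s,
\]
and hence
\[
\|Y\|_1\le\|e^{-\tau A}\|_2\|Y\|_2+\tau\sqrt{2n+1}\,\|B\|_2.
\]
It remains to show that
\begin{equation}\label{mix}
\lim_{\tau\to\infty}\limsup_{n\to\infty}\frac1n\|e^{-\tau A}\|_2^2=0.
\end{equation}

Let $A_0$ be the matrix $A$ with $\tg=0$. By Duhamel's formula, $\|e^{-\tau A}-e^{-\tau A_0}\|_2\le\sqrt2\,\tg\tau$, so we may replace $A$ by $A_0$. Use the normalised vectors $\sin(\pi mx/N)$ for the stretches and $\cos(\pi m(x+\frac12)/N)$ for the momenta. In this basis $A_0$ is the direct sum of a $1\times1$ zero block and the blocks $\mathsf A(m/N)$, $1\le m\le n$, where
\[
\mathsf A(q)=\begin{pmatrix}0&\lambda\\-\lambda&\ga\lambda^2\end{pmatrix},\qquad\lambda=2\sin(\pi q/2).
\]
Thus $n^{-1}\|e^{-\tau A_0}\|_2^2\to\int_0^1\|e^{-\tau\mathsf A(q)}\|_2^2\,\dd q$. The integrand is at most $2$. For $q>0$ it tends to zero as $\tau\to\infty$, because $\mathsf A(q)$ has positive trace and determinant. This proves \eqref{mix}. \qed

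\appendix

\section{Proof of Lemma \ref{lem-BQ}}\label{appA}

The function $\tilde\Gamma_\varrho=H_k/(2k)$ is the Green's function of $\varrho-\partial_u^2$ with the Robin conditions
\[
\psi'(0)=\kappa k\psi(0),\qquad\psi'(1)=-\kappa k\psi(1).
\]
Let $q_\varrho$ be the expression \eqref{Q} for the pair $(\varphi,f)$, with the kernels $\varrho\tilde\Gamma_\varrho(u,u')$ and $\kappa k\tilde\Gamma_\varrho(u,v)$ in place of $K$ and $b$. Since $\cQ(\varphi)$ and $\cQ(f)$ are finite, Fubini's theorem gives
\[
\cQ(\varphi,f)=\frac1{4\pi\sqrt\ga}\int_0^\infty q_\varrho\,\varrho^{-1/4}\,\dd\varrho.
\]
Integrating the equation for the Green's function over $[0,1]$, we find
\[
\varrho\int_0^1\tilde\Gamma_\varrho(u,u')\,\dd u'+\kappa k\sum_v\tilde\Gamma_\varrho(u,v)=1.
\]
With $\psi=\tilde\Gamma_\varrho\varphi$, it follows that
\[
q_\varrho=\langle\varphi-\varrho\psi,f\rangle-\kappa k\sum_v\psi(v)f^v.
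\]
By Green's formula, $\psi=\Gamma_\varrho\varphi-\kappa k\sum_v\psi(v)\Gamma_\varrho(\cdot,v)$. At the endpoints this says $\varrho(I+\kappa B_k)(\psi(0),\psi(1))^T=\beta_\varrho(\varphi)$. Using both relations and \eqref{M}, we obtain
\[
q_\varrho=\langle\varphi-\varrho\Gamma_\varrho\varphi,f\rangle+\frac\kappa k\,\beta_\varrho(\varphi)\cdot M_\varrho\beta_\varrho(f).
\]
The second term integrates to the boundary term of $\cB_\kappa$. The first gives the bulk term, by the spectral theorem and the identity
\[
\int_0^\infty\frac\lambda{\varrho+\lambda}\,\varrho^{-1/4}\,\dd\varrho=\sqrt2\,\pi\lambda^{3/4},\qquad\lambda\ge0.
\]
\qed

\section{Proofs of Theorem \ref{thm-pde} and Proposition \ref{prop-var}}\label{appB}

\subsection{The form domain}
We use the following standard facts; see \cite[Chapter 1, Sections 9--11]{LM}. The space $H^{3/4}$ on $(0,1)$ has the squared norm
\[
\|f\|_{L^2}^2+\iint\frac{|f(u)-f(u')|^2}{|u-u'|^{5/2}}\,\dd u\,\dd u'.
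\]
By even reflection, this is equivalent to $\sum_m(1+(\pi m)^{3/2})\hat f(m)^2$, where $\hat f(m)$ are the cosine coefficients. The space embeds in $C[0,1]$. The closure $H_0^{3/4}$ of $C_c^\infty(0,1)$ consists of the elements that vanish at $0$ and $1$. On this subspace Hardy's inequality holds: $\int f^2|u-v|^{-3/2}\dd u\le C\|f\|_{H^{3/4}}^2$ for $v=0,1$.

In view of \eqref{Kb}, a profile with zero boundary data has $\cQ(f)<\infty$ if and only if $f\in H_0^{3/4}$, and $\cQ^{1/2}$ is an equivalent norm on that space. Moreover, Jensen's inequality and \eqref{V} give, for every profile,
\begin{equation}\label{jensen}
\int_0^\infty|\beta_\varrho(f)|^2\frac{\dd\varrho}{\varrho^{3/4}}\le C\sum_v\int_0^1\frac{(f(u)-f^v)^2}{|u-v|^{3/2}}\,\dd u\le C\cQ(f).
\end{equation}

\subsection{Existence}
Let $L$ be the positive self-adjoint operator on $L^2$ associated with $\cQ$ on $H_0^{3/4}$. The affine function $h$ of Section \ref{sec6}, with boundary data $T_L,T_R$, has $\cQ(h)<\infty$. By the Riesz theorem there is $T_\infty\in h+H_0^{3/4}$ that is $\cQ$-orthogonal to $H_0^{3/4}$. Set
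\[
T(t)=T_\infty+e^{-tL}(\Ti-T_\infty).
\]
By the spectral theorem, $T$ is continuous in $L^2$, lies in $h+H_0^{3/4}$ for $t>0$, and satisfies both \eqref{var} and $\int_0^t\cQ(T(s))\,\dd s<\infty$. Condition ii) follows from \eqref{jensen}, and iii) from Lemma \ref{lem-BQ}.

\subsection{Uniqueness for \eqref{var}}
Let $Y(t)$ be the difference of two weakly continuous solutions of \eqref{var}. Then $\bar Y(t)=\int_0^tY(s)\,\dd s$ belongs to $H_0^{3/4}$. By density we may use it as a test function, which gives
\[
\frac12\frac{\dd}{\dd t}\|\bar Y(t)\|_{L^2}^2=\langle\bar Y(t),Y(t)\rangle=-\cQ(\bar Y(t))\le0.
\]
Hence $\bar Y=0$, and so $Y=0$.

\subsection{Every weak solution satisfies \eqref{var}}
Let $T$ be a weak solution and $f=\bar T(t)$. By iii) and Lemma \ref{lem-BQ}, it suffices to prove that $\cQ(f)<\infty$. Condition ii) implies
\begin{equation}\label{fin}
\int_0^\infty|\beta_\varrho(f)|^2\varrho^{-3/4}\,\dd\varrho<\infty.
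\end{equation}
Put $\Lambda=1+|\Delta|^{3/4}$. From iii), \eqref{fin} and \eqref{jensen} applied to $\varphi$, we get $|\langle\Lambda\varphi,f\rangle|\le C\|\varphi\|_{H^{3/4}}$ for $\varphi\in C_c^\infty(0,1)$. By the Riesz theorem there is $g\in H^{3/4}$ with $\langle\Lambda\varphi,f-g\rangle=0$ for all such $\varphi$.

Extend $f-g$ to an even function on $\bbR/2\mathbb Z$. Then $\Lambda(f-g)$ is an even distribution supported in $\{0,1\}$, so it is a finite combination of derivatives of even order of $\delta_0$ and $\delta_1$. It belongs to $H^{-3/2}$, so only order zero can occur. The cosine coefficients of $f-g$ are therefore $O(m^{-3/2})$, and $f\in H^{3/4}$.

In particular $f$ is continuous, and $\beta_\varrho(f)_v\to f(v)-f^v$ as $\varrho\to\infty$. By \eqref{fin} this limit is zero. Thus $f-th\in H_0^{3/4}$ and $\cQ(f)<\infty$. Together with the two preceding subsections, this proves Theorem \ref{thm-pde} and Proposition \ref{prop-var}. \qed

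\end{document}
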